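\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Xl}{X_{\mathrm{link},q}}
\newcommand{\sy}[1]{\langle #1\rangle}

\title{Coboundary and cosystolic expansion of the\\ Kaufman--Oppenheim complexes from an interchange law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaufman and Oppenheim proved that the $2$-skeletons of their $3$-dimensional coset complexes over $\F_q[t]$ are bounded degree cosystolic expanders when $q$ is large and odd. The substance of the theorem is that the vertex links are coboundary expanders with a constant independent of $q$. The existing proofs derive the Steinberg relations of a unipotent group, first over the field and then degree by degree over polynomials, and convert the derivations into fillings of bounded size.

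We give a short proof that uses no Steinberg presentation and counts no derivations. The link is a complex of cosets in an abelian group, and it can be defined over any commutative ring. Expanding one element in two ways leads to the vanishing of its first homology whenever $1$ is a sum of two units. Over a product of finite fields, this vanishing already gives fillings of size independent of $q$. The proof treats all prime powers $q\geq 3$ at once.
\end{abstract}

\section{Introduction}

Coboundary expansion, and its relaxation cosystolic expansion, extend the edge expansion of graphs to simplicial complexes. The first bounded degree cosystolic expanders came from quotients of Bruhat--Tits buildings (see \cite{EK}). In \cite{KO21}, Kaufman and Oppenheim showed that the elementary complexes they had built in \cite{KO23} give further examples. The purpose of this paper is to give their result a proof as elementary as the construction.

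\begin{theorem}[Informal, see Theorems \ref{main link} and \ref{main global}]
For $q\geq3$, the vertex links of the $3$-dimensional Kaufman--Oppenheim complexes over $\F_q[t]$ are coboundary expanders with an absolute constant. For large $q$, the $2$-skeletons of these complexes are bounded degree cosystolic expanders.
\end{theorem}

The second assertion follows from the first by a criterion of Evra and Kaufman, exactly as in \cite{KO21}. The work lies in the first assertion, which we prove from scratch. A standard averaging argument reduces it to showing that every short closed walk in the link bounds a $2$-chain of size independent of $q$. We show this in two steps.

\paragraph*{Existence of fillings.} We describe the link as a complex of cosets of certain subgroups $P_a$, $Q_c$ of an \emph{abelian} group $N$. A $1$-cocycle gives compatible actions of these subgroups on $N\times\F_2$, and it is a coboundary if they extend to an action of $N$. The main point is that the actions commute with each other. This comes from a two-line interchange argument, together with the fact that any two members of the basis $1\cdot t$, $1\cdot(t+1)$, $t\cdot(t+1)$ of the quadratic polynomials share one of the displayed factors.

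\paragraph*{Size of fillings.} The first step works over a product of fields. If the fillings were unbounded, we could assemble worse and worse walks into one walk over such a product. That walk has a finite filling, and its projections fill all the original walks.

\subsection{Simplicial complexes and their expansion}

Let $X$ be a finite pure $n$-dimensional simplicial complex. We write $X(k)$ for its set of $k$-faces, with $X(-1)=\{\emptyset\}$. The \emph{link} of a face $\tau$ is $\{\sigma\setminus\tau:\tau\subseteq\sigma\in X\}$. The \emph{weight} $w(\tau)$ of $\tau\in X(k)$ is the probability of obtaining $\tau$ by choosing a uniform $n$-face and then a uniform $k$-face of it.

A \emph{$k$-cochain} is a function $\phi:X(k)\to\F_2$, and $w(\phi)$ is the total weight of its support. The value of $d\phi$ on a $(k+1)$-face $\sigma$ is the sum of $\phi$ over the $k$-faces of $\sigma$. The cochains with $d\phi=0$ form the space $Z^k$ of \emph{cocycles}, and those of the form $d\psi$ form the space $B^k$ of \emph{coboundaries}. For a set $W$ of cochains put $\dist(\phi,W)=\min_{\psi\in W}w(\phi+\psi)$.

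\begin{definition}
The complex $X$ is
\begin{enumerate}
\item an \emph{$\varepsilon$-coboundary expander} if $w(d\phi)\geq\varepsilon\dist(\phi,B^k)$ for all $0\leq k<n$ and all $k$-cochains $\phi$;
\item an \emph{$(\varepsilon,\mu)$-cosystolic expander} if, for all $0\leq k<n$, every $k$-cochain $\phi$ satisfies $w(d\phi)\geq\varepsilon\dist(\phi,Z^k)$ and every $\phi\in Z^k\setminus B^k$ satisfies $w(\phi)\geq\mu$;
\item a \emph{$\lambda$-local spectral expander} if the link of each face of dimension at most $n-2$, including $\emptyset$, has a connected $1$-skeleton whose weighted random walk has second largest eigenvalue at most $\lambda$.
\end{enumerate}
A sequence of complexes is a \emph{family of bounded degree cosystolic expanders} if the number of vertices tends to infinity, the number of faces at a vertex stays bounded, and all members are $(\varepsilon,\mu)$-cosystolic expanders for the same $\varepsilon,\mu>0$.
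\end{definition}

\subsection{The local-to-global criterion}

We use the theorem of Evra and Kaufman only in dimension three.

\begin{theorem}[\cite{EK}]\label{EK thm}
For every $\varepsilon_0>0$ there is $\lambda>0$, and for every $\varepsilon_0>0$ and $D\in\mathbb N$ there are $\varepsilon,\mu>0$, with the following property. Let $X$ be a $3$-dimensional $\lambda$-local spectral expander in which each vertex lies in at most $D$ tetrahedra. If the links of all vertices and edges are $\varepsilon_0$-coboundary expanders, then the $2$-skeleton of $X$ is an $(\varepsilon,\mu)$-cosystolic expander.
\end{theorem}

\subsection{The Kaufman--Oppenheim construction}\label{construction}

For a group $G$ with subgroups $K_0,\dots,K_n$, the \emph{coset complex} $X(G,(K_i))$ has the left cosets of $K_i$ as its vertices of type $i$. Vertices of distinct types form a face when every two of them intersect. Write $e_{i,j}(a)$ for the elementary $4\times4$ matrix with $a$ in position $(i,j)$.

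Let $q$ be a prime power and $s>4$. Consider the four groups $\{e_{1,2}(a)\}$, $\{e_{2,3}(a)\}$, $\{e_{3,4}(a)\}$, $\{e_{4,1}(a)\}$ of matrices over $\F_q[t]/(t^s)$, where $a$ runs over the polynomials of degree at most $1$. Let $G_q^{(s)}$ be generated by all four, and let $H_i$, for $0\leq i\leq3$, be generated by all but the $(i+1)$-st. Set $X_q^{(s)}=X(G_q^{(s)},(H_i))$.

Similarly, let $G$ be generated by the first three of these groups, now over $\F_q[t]$. For $0\leq i\leq2$ let $K_i\leq G$ be generated by the two that remain when the $(i+1)$-st is omitted. Set $\Xl=X(G,(K_0,K_1,K_2))$.

\begin{theorem}[\cite{KO23}; see also the exposition \cite{HS}]\label{KO thm}
Fix a prime power $q>9$. The complexes $X_q^{(s)}$, $s>4$, are pure $3$-dimensional $\frac1{\sqrt q-2}$-local spectral expanders, and their number of vertices tends to infinity with $s$. All their vertex links are isomorphic to $\Xl$. In particular, the number of tetrahedra at a vertex depends only on $q$.
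\end{theorem}

\subsection{The main theorems}

For odd $q$, the following are the two main theorems of \cite{KO21}.

\begin{theorem}[Coboundary expansion of the links]\label{main link}
There is an absolute constant $\varepsilon_0>0$ such that $\Xl$ is an $\varepsilon_0$-coboundary expander for every prime power $q\geq3$.
\end{theorem}

\begin{theorem}[Bounded degree cosystolic expanders]\label{main global}
For every sufficiently large prime power $q$, the $2$-skeletons of $X_q^{(s)}$, $s>4$, form a family of bounded degree cosystolic expanders.
\end{theorem}

The proof of Theorem \ref{main link} relies on no cited result. Theorems \ref{EK thm} and \ref{KO thm}, which \cite{KO21} also takes as given, enter only in passing from it to Theorem \ref{main global}. As in \cite{KO21}, no numerical value of $\varepsilon_0$ is computed.

\subsection{Earlier proofs and sources of ideas}

The proof in \cite{KO21} bounds fillings in terms of a Dehn function, by a calculus of homotopy moves. It reduces that Dehn function to the Steinberg relations by a sorting procedure. It then obtains these relations over the field from a theorem of Biss and Dasgupta \cite{BD}, and lifts them to polynomial entries by a case analysis on roots and degrees. The closest later work is by O'Donnell and Singer \cite{OS24}. On the way to type $B_3$ they rework this argument, with a new proof of the Biss--Dasgupta theorem and a stronger lifting theorem. They also report cosystolic expansion for large powers of $2$, so our contribution is the proof rather than the range of $q$. Here Lemma \ref{gluing} replaces the sorting, the base theorem and the lifting, and Lemma \ref{uniform} replaces all counting of moves.

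The Dehn function method is developed further, for matrices of large size, in \cite{OS25} and \cite{DOV}. Global coboundary expansion is proved in \cite{KOW} for a variant of the complexes above, with the local argument of \cite{KO21} as an input. The results in all dimensions of \cite{OV} and \cite{OAI} concern Kac--Moody--Steinberg complexes, whose local groups are unipotent groups over the field itself.

Several of our ingredients are borrowed. Proposition \ref{averaging} is Gromov's cone argument \cite{Gro}, in the symmetric form of \cite{LMM} and \cite{KO21}. The passage from gluing homomorphisms to vanishing cohomology is a version of the correspondence of Abels and Holz \cite{AH}. In Lemma \ref{gluing}, Step 1 applies the interchange trick of Eckmann and Hilton \cite{EH}, and its conclusion is the counterpart of the commutation relation proved in \cite{BD} and \cite{OS24}. The use of $t+1$ in Step 2 has a precursor in the inhomogeneous substitutions of \cite{KO21}. Getting uniform bounds from infinite products of rings, or from logical compactness, is a known device in bounded generation \cite{vdK,Mor}, and fixed fillings are transported along homomorphisms in \cite{OS24}.

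\subsection{Organization of the paper}

Section \ref{sec notation} fixes homological notation. Section \ref{sec averaging} reduces coboundary expansion to fillings. Section \ref{sec model} describes the link over a general ring, and Section \ref{sec vanishing} shows that its first homology vanishes. Theorems \ref{main link} and \ref{main global} are proved in Sections \ref{sec link} and \ref{sec global}.

\section{Homological notation}\label{sec notation}

Let $X$ be a simplicial complex, possibly infinite. A \emph{$k$-chain} is a \emph{finite} $\F_2$-linear combination of $k$-faces. We identify it with its support, and its \emph{size} is the number of faces in it. The boundary $\partial$ is the linear map sending a face to the sum of its faces of codimension one; in particular $\partial v=\emptyset$ for a vertex $v$. Cochains are arbitrary functions on faces. They extend linearly to chains, and $d\phi(A)=\phi(\partial A)$.

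We regard a walk in the $1$-skeleton as the sum of its edges. A \emph{filling} of a closed walk $\omega$ is a $2$-chain $A$ with $\partial A=\omega$.

\section{Small fillings as a bound on coboundary expansion}\label{sec averaging}

We include the short proof of the case of the cone argument that we need.

\begin{proposition}\label{averaging}
Let $X$ be a finite pure $2$-dimensional complex, and let $G$ be a finite group acting on $X$ transitively on triangles. Let $r,M\geq1$. Suppose that all vertices are within distance $r$ of a vertex $o$, and that every closed walk of length at most $2r+1$ has a filling of size at most $M$. Then $X$ is a $\min\{\frac1{3r},\frac1M\}$-coboundary expander.
\end{proposition}

\begin{proof}
Put $\kappa(\emptyset)=o$. For each vertex $v$ let $\kappa(v)$ be a walk of length at most $r$ from $o$ to $v$. For each edge $e=\{u,v\}$ let $\kappa(e)$ be a filling of $\kappa(u)+e+\kappa(v)$ of size at most $M$. Extending $\kappa$ linearly, we have $\partial\kappa(\tau)=\tau+\kappa(\partial\tau)$ for every vertex or edge $\tau$.

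Let $\phi$ be a $k$-cochain, $k\in\{0,1\}$. For $\gamma\in G$ define a $(k-1)$-cochain by $\psi_\gamma(\gamma\nu)=\phi(\gamma\kappa(\nu))$ for $\nu\in X(k-1)$. For $\tau\in X(k)$ we get
\[
(\phi+d\psi_\gamma)(\gamma\tau)=\phi\bigl(\gamma\tau+\gamma\kappa(\partial\tau)\bigr)=d\phi(\gamma\kappa(\tau)).
\]
Weights are $G$-invariant, so averaging over a uniform $\gamma\in G$ gives
\[
\dist(\phi,B^k)\leq\mathbb E_\gamma\, w(\phi+d\psi_\gamma)\leq\sum_{\tau\in X(k)}w(\tau)\sum_{\sigma\in\kappa(\tau)}\Pr_\gamma[d\phi(\gamma\sigma)\neq0].
\]
If $k=1$, then $\gamma\sigma$ is a uniform triangle, and the right side is at most $Mw(d\phi)$. If $k=0$, then $\gamma\sigma$ is one of the three edges of a uniform triangle. Each probability is then at most $3w(d\phi)$, and the right side is at most $3r\,w(d\phi)$.
\end{proof}

\section{The link as a complex of cosets in an abelian group}\label{sec model}

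In this section we describe $\Xl$ in a way that makes sense over any nonzero commutative unital ring $R$. Let $V_k\subseteq R[t]$ consist of the polynomials of degree at most $k$, and consider the additive group
\[
N=V_1\times V_2\times V_2\times V_3 .
\]
For $a,b,c\in V_1$ define subgroups $P_a,Q_c\leq N$ and an element $m(a,b,c)\in N$ by
\begin{gather*}
P_a=\{(b,ab,g,ag):b\in V_1,\ g\in V_2\},\qquad
Q_c=\{(b,f,bc,fc):b\in V_1,\ f\in V_2\},\\
m(a,b,c)=(b,ab,bc,abc).
\end{gather*}
It helps to picture $(b,f,g,h)$ as the matrix $\left(\begin{smallmatrix}f&h\\ b&g\end{smallmatrix}\right)$. In $P_a$ the top row is $a$ times the bottom row, and in $Q_c$ the right column is $c$ times the left column. These subgroups are nonzero and pairwise distinct.

\begin{observation}\label{obs}\
\begin{enumerate}
\item $P_a\cap Q_c=\{m(a,b,c):b\in V_1\}$.
\item The elements $m(a,b,c)$ generate $P_a$ as $b,c$ vary, and generate $Q_c$ as $a,b$ vary.
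\item $N=P_0+P_1+P_t$.
\end{enumerate}
\end{observation}

\begin{proof}
Part (1) is immediate. For (2), we have $m(a,b,0)=(b,ab,0,0)$ and $m(a,b,c)-m(a,b,0)=(0,0,bc,abc)$, and the products $bc$ generate $V_2$ additively. The case of $Q_c$ is symmetric. For (3), given $(b,f,g,h)$, write $f=b_1+tb_2$ and $h=g_1+tg_2$ with $b_i\in V_1$ and $g_i\in V_2$. Subtracting $(b_1,b_1,g_1,g_1)\in P_1$ and $(b_2,tb_2,g_2,tg_2)\in P_t$ leaves an element of $P_0$.
\end{proof}

\begin{definition}
The vertices of the complex $L(R)$ are subsets of $N$ of three types: the points $x$ (viewed as singletons), the cosets $x+P_a$, and the cosets $x+Q_c$, where $x\in N$ and $a,c\in V_1$. Vertices of distinct types form a face when they have a common element. Thus $L(R)$ is pure, and its triangles are
\[
T(x,a,c)=\{x,\ x+P_a,\ x+Q_c\}.
\]
\end{definition}

\begin{proposition}\label{model}
The complex $\Xl$ is isomorphic to $L(\F_q)$, and $G$ acts transitively on its triangles. Every vertex of $L(\F_q)$ is within distance $7$ of the point $0$.
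\end{proposition}

\begin{proof}
Identify $x\in N$, viewed as a $2\times2$ matrix, with the $4\times 4$ matrix $\left(\begin{smallmatrix}I&x\\0&I\end{smallmatrix}\right)$. Then $e_{2,3}(b)=m(0,b,0)$. The group $K_1$ consists of the matrices $k(a,c)=e_{1,2}(a)e_{3,4}(-c)$. Conjugation by $k(a,c)$ acts on $N$ by $x\mapsto\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)x\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$, so it sends $m(a',b,c')$ to $m(a+a',b,c+c')$. By Observation \ref{obs}, it maps $P_0$ onto $P_a$ and $Q_0$ onto $Q_c$, and
\[
G=N\rtimes K_1,\qquad K_0=P_0\rtimes k(0,V_1),\qquad K_2=Q_0\rtimes k(V_1,0).
\]
Give the element $\gamma=x\,k(a,c)$ of $G$ the coordinates $(x,a,c)\in N\times V_1\times V_1$. Then
\[
\gamma K_0=(x+P_a)\times\{a\}\times V_1,\qquad
\gamma K_1=\{x\}\times V_1\times V_1,\qquad
\gamma K_2=(x+Q_c)\times V_1\times\{c\}.
\]
Projection to $N$ is therefore a bijection between the vertices of $\Xl$ and those of $L(\F_q)$. Two cosets of distinct types meet exactly when their projections do. If three projections of distinct types meet pairwise, they have a common element, since one of them is a singleton. So the bijection is an isomorphism. The triangle $T(x,a,c)$ corresponds to $\gamma\{K_0,K_1,K_2\}$, which gives transitivity.

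Two points that differ by an element of some $P_a$ have a common neighbour. By Observation \ref{obs}(3), every point is within distance $6$ of $0$. Every other vertex is adjacent to a point.
\end{proof}

\section{Vanishing of the first homology}\label{sec vanishing}

Throughout this section $R$ is a nonzero commutative ring with \emph{units $\xi,\eta$ such that $\xi+\eta=1$}. Every field other than $\F_2$ qualifies, and hence so does every nonempty product of such fields. Our goal is the following.

\begin{theorem}\label{vanishing}
Every closed walk in $L(R)$ has a filling.
\end{theorem}

All the algebra needed for this is in one lemma.

\begin{lemma}[Gluing lemma]\label{gluing}
Let $\Gamma$ be a group, and let $\alpha_a:P_a\to\Gamma$ and $\beta_c:Q_c\to\Gamma$, for $a,c\in V_1$, be homomorphisms such that $\alpha_a=\beta_c$ on $P_a\cap Q_c$ for all $a,c$. Then there is a homomorphism $\rho:N\to\Gamma$ extending all of them.
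\end{lemma}

\begin{proof}
Define the \emph{symbol}
\[
\sy{a,b,c}=\alpha_a(m(a,b,c))=\beta_c(m(a,b,c)).
\]
By Observation \ref{obs}(2), we may assume that the symbols generate $\Gamma$, and it suffices to find $\rho$ with $\rho(m(a,b,c))=\sy{a,b,c}$. Define homomorphisms $u_a,v_c:V_2\to\Gamma$ by $u_a(g)=\alpha_a(0,0,g,ag)$ and $v_c(f)=\beta_c(0,f,0,fc)$. Computing inside $P_a$ and inside $Q_c$, respectively, gives
\begin{equation}\label{uv}
\sy{a,b,c}=\sy{a,b,0}\,u_a(bc)=\sy{0,b,c}\,v_c(ab).
\end{equation}

\medskip\noindent\textbf{Step 1: symbols with the same middle entry commute.}
Given $a,a',c,c'\in V_1$, put $a^*=\xi a+\eta a'$ and $c^*=\xi c+\eta c'$. For all $b,p\in V_1$ we have
\begin{align*}
m(a^*,b,p)&=m(a,\xi b,p)+m(a',\eta b,p)\quad\text{in }Q_p,\\
m(p,b,c^*)&=m(p,\xi b,c)+m(p,\eta b,c')\quad\text{in }P_p.
\end{align*}
Applying $\beta_p$ and $\alpha_p$ turns these into identities between symbols. We use them to expand $\sy{a^*,b,c^*}$ in both orders:
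\begin{align*}
\sy{a^*,b,c^*}&=\sy{a,\xi b,c^*}\sy{a',\eta b,c^*}
=\sy{a,\xi^2b,c}\,\sy{a,\xi\eta b,c'}\,\sy{a',\xi\eta b,c}\,\sy{a',\eta^2b,c'},\\
\sy{a^*,b,c^*}&=\sy{a^*,\xi b,c}\sy{a^*,\eta b,c'}
=\sy{a,\xi^2b,c}\,\sy{a',\xi\eta b,c}\,\sy{a,\xi\eta b,c'}\,\sy{a',\eta^2b,c'}.
\end{align*}
After cancelling the outer factors, we see that the two inner factors commute. Since $\xi\eta$ is a unit, $\xi\eta b$ is an arbitrary element of $V_1$.

\medskip\noindent\textbf{Step 2: $\Gamma$ is abelian.}
Fix $a,c$. For $b,p,p'\in V_1$, equation \eqref{uv} expresses both $u_a(bp)$ and $v_c(bp')$ through symbols with middle entry $b$, so they commute. Now
\[
1\cdot t,\qquad 1\cdot(t+1),\qquad t\cdot(t+1)
\]
is an $R$-basis of $V_2$. Any two scalar multiples of basis elements have the form $bp$ and $bp'$, with a common $b\in\{1,t,t+1\}$ and $p,p'\in V_1$. Hence $u_a(V_2)$ commutes with $v_c(V_2)$.

Let $E=\{\sy{a,b,c}:b\in V_1\}$. An element of $P_a$ with first coordinate $b$ differs from $m(a,b,c)$ by some $(0,0,g,ag)$, so $\alpha_a(P_a)=E\,u_a(V_2)$. Likewise $\beta_c(Q_c)=E\,v_c(V_2)$. Both images are abelian and contain $E$, so $E$ commutes with both. It follows that $\alpha_a(P_a)$ commutes with $\beta_c(Q_c)$. In particular, $\sy{a,b,c'}$ commutes with $\sy{a',b',c}$ for all values of the six entries.

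\medskip\noindent\textbf{Step 3: construction of $\rho$.}
Write $\Gamma$ additively. By \eqref{uv},
\[
z(a,b,c):=\sy{a,b,c}-\sy{a,b,0}-\sy{0,b,c}+\sy{0,b,0}=(u_a-u_0)(bc)=(v_c-v_0)(ab).
\]
The last two expressions show that $z$ is additive in each argument, that it is unchanged by swapping $b,c$ or swapping $a,b$, and that scalars from $R$ can be moved between its arguments. Thus its value on three monomials $rt^i,r't^j,r''t^l\in V_1$ depends only on $rr'r''$ and $i+j+l$. Define an additive map $\zeta:V_3\to\Gamma$ by
\[
\zeta(r_0+r_1t+r_2t^2+r_3t^3)=z(r_0,1,1)+z(r_1t,1,1)+z(r_2t,t,1)+z(r_3t,t,t).
\]
Then $z(a,b,c)=\zeta(abc)$ holds for monomials, and so by additivity for all $a,b,c\in V_1$. Finally, set
\[
\rho(b,f,g,h)=\sy{0,b,0}+v_0(f)+u_0(g)+\zeta(h).
\]
This is a homomorphism, and by \eqref{uv},
\[
\rho(m(a,b,c))=\sy{0,b,0}+v_0(ab)+u_0(bc)+(u_a-u_0)(bc)=\sy{a,b,0}+u_a(bc)=\sy{a,b,c}.\qedhere
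\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
If a closed walk has no filling, some linear functional on $1$-chains vanishes on all boundaries but not on this walk. Such a functional is a cocycle. It is not a coboundary, because coboundaries vanish on closed walks. So it suffices to show that every $1$-cocycle $\phi$ of $L(R)$ is a coboundary.

Let $S$ be one of the subgroups $P_a$, $Q_c$, and let $\phi_S(x)$ be the value of $\phi$ on the edge $\{x,x+S\}$. The formula
\[
\pi_S(y)(x,\delta)=\bigl(x+y,\ \delta+\phi_S(x)+\phi_S(x+y)\bigr)\qquad(y\in S)
\]
defines a homomorphism $\pi_S:S\to\Sym(N\times\F_2)$. The cocycle condition on $T(x,a,c)$ reads
\begin{equation}\label{cocycle}
\phi_{P_a}(x)+\phi_{Q_c}(x)=\phi(\{x+P_a,x+Q_c\}).
\end{equation}
The right side does not change when an element of $P_a\cap Q_c$ is added to $x$. Hence $\pi_{P_a}=\pi_{Q_c}$ on $P_a\cap Q_c$, and Lemma \ref{gluing} extends all the $\pi_S$ to an action $\rho$ of $N$ on $N\times\F_2$.

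Since the subgroups $S$ generate $N$, the permutation $\rho(x)$ adds $x$ to the first coordinate. Define $\psi$ on points by $\rho(x)(0,0)=(x,\psi(x))$. Applying $\rho(y)=\pi_S(y)$ to this equation gives
\[
\psi(x+y)+\phi_S(x+y)=\psi(x)+\phi_S(x)\qquad(y\in S).
\]
So $\psi(x+S):=\psi(x)+\phi_S(x)$ is well defined, and extends $\psi$ to all vertices. By construction $d\psi=\phi$ on the edges $\{x,x+S\}$. By \eqref{cocycle}, the same holds on the remaining edges $\{x+P_a,x+Q_c\}$.
\end{proof}

\section{Coboundary expansion of the links}\label{sec link}

We now deduce a bound on the size of fillings from the fact that Theorem \ref{vanishing} holds over rings.

\begin{lemma}\label{uniform}
There is $M\geq 1$ such that, for every prime power $q\geq3$, every closed walk of length at most $15$ in $L(\F_q)$ has a filling of size at most $M$.
\end{lemma}

\begin{proof}
Otherwise, for each $i\in\mathbb N$ there are $q_i\geq3$ and a closed walk $\omega_i$ of length at most $15$ in $L(\F_{q_i})$ with no filling of size at most $i$. There are only finitely many possibilities for the length of such a walk and the sequence of types of its vertices. So these data are the same for all $i$ in some infinite set $J$.

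Let $R=\prod_{i\in J}\F_{q_i}$. The groups $V_k$ and $N$ over $R$ are the products of the corresponding groups over the $\F_{q_i}$. For $a=(a_i)$ and $c=(c_i)$ we have $P_a=\prod P_{a_i}$ and $Q_c=\prod Q_{c_i}$. Hence, given vertices $v_i$ of $L(\F_{q_i})$, all of one type, the set $\prod v_i$ is a vertex of $L(R)$ of that type. If $v_i$ meets $v_i'$ for every $i$, then $\prod v_i$ meets $\prod v_i'$. Taking products vertex by vertex therefore turns the walks $\omega_i$, $i\in J$, into one closed walk $\omega$ in $L(R)$.

By Theorem \ref{vanishing}, $\omega$ has a filling $A$, which is a finite set of triangles. Projection to the $i$-th factor preserves types and sends $T(x,a,c)$ to $T(x_i,a_i,c_i)$. It therefore commutes with $\partial$, and maps $A$ to a filling of $\omega_i$ of size at most $|A|$. For $i\in J$ with $i\geq|A|$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main link}]
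By Proposition \ref{model} and Lemma \ref{uniform}, Proposition \ref{averaging} applies to $\Xl$ with $r=7$ and with $M$ independent of $q$. Take $\varepsilon_0=\min\{\frac1{21},\frac1M\}$.
\end{proof}

\section{Cosystolic and topological expansion}\label{sec global}

It remains to apply the local-to-global criterion. This step is the same as in \cite{KO21}.

\begin{proof}[Proof of Theorem \ref{main global}]
Let $\varepsilon_0\leq\frac1{21}$ be as above, and let $\lambda$ be the constant that Theorem \ref{EK thm} assigns to it. Neither depends on $q$. Let $q>9$ be any prime power with $\frac1{\sqrt q-2}\leq\min\{\lambda,\frac12\}$. By Theorem \ref{KO thm}, the $X_q^{(s)}$ are $\lambda$-local spectral expanders of bounded degree whose number of vertices tends to infinity. By Theorem \ref{main link}, their vertex links are $\varepsilon_0$-coboundary expanders.

The link of an edge is a graph with second eigenvalue at most $\frac12$. If $\phi$ is a $0$-cochain of weight $p$ on this graph, the spectral gap applied to the indicator function of its support gives
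\[
w(d\phi)\geq2\bigl(1-\tfrac12\bigr)p(1-p)\geq\tfrac12\min\{p,1-p\}=\tfrac12\dist(\phi,B^0).
\]
So the edge links are $\varepsilon_0$-coboundary expanders as well. Theorem \ref{EK thm} now gives $\varepsilon,\mu>0$, independent of $s$, such that the $2$-skeleton of every $X_q^{(s)}$ is an $(\varepsilon,\mu)$-cosystolic expander.
\end{proof}

\begin{remark}
As in \cite{KO21}, combining Theorem \ref{main global} with \cite[Theorem 8]{DKW} shows that these $2$-skeletons are also topological expanders. That is, for each large $q$ there is $c>0$ such that, for every $s$ and every continuous map of the $2$-skeleton to $\mathbb R^2$, some point lies in the images of at least a $c$-fraction of the triangles.
\end{remark}

\begin{thebibliography}{KOW25}

\bibitem[AH93]{AH} H.~Abels and S.~Holz, Higher generation by subgroups, \emph{J. Algebra} 160 (1993), 310--341.

\bibitem[BD01]{BD} D.~K. Biss and S.~Dasgupta, A presentation for the unipotent group over rings with identity, \emph{J. Algebra} 237 (2001), 691--707.

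\bibitem[DKW18]{DKW} D.~Dotterrer, T.~Kaufman and U.~Wagner, On expansion and topological overlap, \emph{Geom. Dedicata} 195 (2018), 307--317.

\bibitem[DOV26]{DOV} Y.~Dikstein, I.~Oppenheim and I.~Valentiner-Branth, Polynomial swap coboundary expansion with applications to LTCs and PCPs, arXiv:2611.16295.

\bibitem[EH62]{EH} B.~Eckmann and P.~J. Hilton, Group-like structures in general categories I, \emph{Math. Ann.} 145 (1962), 227--255.

\bibitem[EK24]{EK} S.~Evra and T.~Kaufman, Bounded degree cosystolic expanders of every dimension, \emph{J. Amer. Math. Soc.} 37 (2024), 39--68; preliminary version in STOC 2016.

\bibitem[Gro10]{Gro} M.~Gromov, Singularities, expanders and topology of maps. Part 2, \emph{Geom. Funct. Anal.} 20 (2010), 416--526.

\bibitem[HS24]{HS} P.~Harsha and R.~Saptharishi, On the elementary construction of high-dimensional expanders by Kaufman and Oppenheim, \emph{Theory Comput.} 20(5) (2024), 1--22.

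\bibitem[KO21]{KO21} T.~Kaufman and I.~Oppenheim, Coboundary and cosystolic expansion from strong symmetry, ICALP 2021, article 84; arXiv:1907.01259.

\bibitem[KO23]{KO23} T.~Kaufman and I.~Oppenheim, High dimensional expanders and coset geometries, \emph{European J. Combin.} 111 (2023); arXiv:1710.05304; preliminary version in STOC 2018.

\bibitem[KOW25]{KOW} T.~Kaufman, I.~Oppenheim and S.~Weinberger, Coboundary expansion of coset complexes, STOC 2025; arXiv:2411.02819.

\bibitem[LMM16]{LMM} A.~Lubotzky, R.~Meshulam and S.~Mozes, Expansion of building-like complexes, \emph{Groups Geom. Dyn.} 10 (2016), 155--175.

\bibitem[Mor07]{Mor} D.~W. Morris, Bounded generation of $\mathrm{SL}(n,A)$ (after D.~Carter, G.~Keller, and E.~Paige), \emph{New York J. Math.} 13 (2007), 383--421.

\bibitem[Ope26]{OAI} OpenAI, Bounded-degree coboundary expanders in every dimension, preprint, September 2026, \texttt{github.com/openai/math}.

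\bibitem[OS24]{OS24} R.~O'Donnell and N.~G. Singer, Coboundary expansion inside Chevalley coset complex HDXs, arXiv:2411.05916.

\bibitem[OS25]{OS25} R.~O'Donnell and N.~G. Singer, Low-soundness direct-product testers and PCPs from Kaufman--Oppenheim complexes, arXiv:2511.10514.

\bibitem[OV25]{OV} I.~Oppenheim and I.~Valentiner-Branth, New cosystolic high-dimensional expanders from KMS groups, preprint, 2025.

\bibitem[vdK82]{vdK} W.~van der Kallen, $\mathrm{SL}_3(\mathbb C[X])$ does not have bounded word length, in \emph{Algebraic $K$-theory}, Lecture Notes in Math. 966, Springer, 1982, 357--361.

\end{thebibliography}

\end{document}
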